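\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{opq}[thm]{Problem}

\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\ff}{\mathcal F}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\ob}[1]{\mathcal R(#1)}
\newcommand*{\jd}[1]{\mathcal N(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}
\title{Any two powers detect unbounded quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary integers $2\Le m<n$, a closed densely defined operator $C$ is shown to be quasinormal if and only if $C^{*k}C^k=(C^*C)^k$ for $k=m,n$. The variant with $(C^k)^*$ in place of $C^{*k}$ is proved for $m\Le 3$, which solves a problem of Jab{\l}o\'nski, Jung and Stochel. An example shows that this variant fails for $(m,n)=(4,6)$.
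\end{abstract}
\maketitle

\section{Introduction}
Quasinormal operators go back to Brown \cite{bro} in the bounded case, and to Kaufman \cite{kau} and Stochel and Szafraniec \cite{StSz} in the unbounded one. Embry \cite{Em} observed that a bounded operator $C$ is quasinormal if and only if
\begin{align}\label{S}
C^{*k}C^k=(C^*C)^k
\end{align}
for every positive integer $k$. Jab{\l}o\'nski, Jung and Stochel extended this to closed densely defined operators. They also proved that the two exponents $k=2,3$ are enough and that no single exponent is (cf.\ \cite[Theorem 3.6 and Example 5.5]{JJS}). Deciding which sets of exponents are enough is known as the reduced Embry problem (cf.\ \cite[Problem 1.4]{PS1}). For bounded operators, after partial results in \cite{uch,P1,PS2}, it has recently been solved by Pietrzycki \cite[Theorems 1.1 and 1.2]{P2}: any two exponents $2\Le m<n$ suffice, and so do the inequalities $C^{*m}C^m\Ge (C^*C)^m$ and $C^{*n}C^n\Le (C^*C)^n$. For unbounded operators, the only pair for which we know of a proof is $(2,3)$. Further results require additional assumptions on domains \cite{uch} or concern bilateral weighted shifts \cite{P1}.

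In this paper we solve the reduced Embry problem for closed densely defined operators. We show that, for arbitrary $2\Le m<n$, such an operator is quasinormal if and only if \eqref{S} holds for $k=m,n$, and that the version with inequalities is valid as well (cf.\ Theorem \ref{main} and Corollary \ref{sets}). In Section \ref{weak} we turn to the weaker equality
\begin{align}\label{W}
(C^k)^*C^k=(C^*C)^k.
\end{align}
It was asked in \cite[Problem 3.9]{JJS} whether \eqref{W} for $k=2,3$ implies quasinormality. The answer is affirmative, and it remains so for $k=m,n$ whenever $m\Le 3$ or $n\in\{m+1,2m-1,2m\}$ (cf.\ Theorem \ref{thW}). The first pair missing from this list is $(4,6)$, and for this pair the implication is false (cf.\ Theorem \ref{example}). We do not determine all the pairs for which it is true (cf.\ Problem \ref{open}).

Our positive results build on \cite{P2}, from which we take the reduction to consecutive exponents and an extremal argument for optimal exponents (cf.\ Lemmas \ref{extremal} and \ref{consec}). That argument starts from the normalization $\|C\|\Le 1$. The main new step is to obtain a substitute for it from the domain information contained in \eqref{S} (cf.\ Propositions \ref{stage2} and \ref{stage1}). Such information is indispensable: the operator of Theorem \ref{example} satisfies \eqref{S} for $k=4,6$ on a core which is invariant for both $C$ and $C^*$.

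All Hilbert spaces are complex and all operators are linear. We write $\dz{T}$, $\jd{T}$ and $\ob{T}$ for the domain, the kernel and the range of an operator $T$. Products of operators have their natural domains, and $T^{*k}$ means $(T^*)^k$. The set of positive integers is denoted by $\nbb$. A closed densely defined operator $C$ with polar decomposition $C=U|C|$ is {\em quasinormal} if it commutes with the spectral measure of $|C|$. This is equivalent to $U|C|\subseteq |C|U$ (cf.\ \cite[Proposition 1]{StSz}). We use two facts from \cite[Lemmas 3.4 and 3.5, Corollary 3.8]{JJS}, valid for closed densely defined $C$ and $k\in\nbb$:
\begin{enumerate}
\item[(F1)] if \eqref{S} holds, then $C^k$ is densely defined and \eqref{W} holds;
\item[(F2)] if $C$ is quasinormal, then $C^k$ is closed and densely defined, and both \eqref{S} and \eqref{W} hold.
\end{enumerate}

\section{Interpolation}
Until the end of Section \ref{weak}, $C$ is a closed densely defined operator in a Hilbert space $\hh$, $E$ is the spectral measure of $|C|$, $m$ and $n$ are integers with $2\Le m<n$, and $d=n-m$. Set
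\begin{align*}
\hh_s=\dz{|C|^s} \quad (s\Ge 0), \qquad \ee=\bigcup_{p\in\nbb}\ob{E([0,p])}.
\end{align*}
Thus $\hh_1=\dz{C}$ and $\hh_{2k}=\dz{(C^*C)^k}$. Given $\varepsilon\in(0,1]$, we put
\begin{align*}
R=(\varepsilon I+|C|^{2m})^{1/(2m)}, \qquad \|f\|_s=\|R^sf\|,\quad f\in\hh_s.
\end{align*}
With this norm, $\hh_s$ is a Hilbert space in which $\ee$ is dense. For $f\in\ee$, we have $\||C|^sf\|\Le\|f\|_s$, and $\|f\|_s\to\||C|^sf\|$ as $\varepsilon\to0$. If $\varepsilon=1$, then $\|f\|_s$ is nondecreasing in $s$.

The first lemma is a form of the Heinz inequality (cf.\ \cite{hei,kat}).

\begin{lem}\label{heinz}
Let $P$ be a positive selfadjoint operator in $\hh$ and $T\colon\ee\to\dz{P}$ be a linear map. Let $a,b\Ge0$, $\theta\in[0,1]$ and $c=(1-\theta)a+\theta b$. If $\|Tf\|\Le K_0\|f\|_a$ and $\|PTf\|\Le K_1\|f\|_b$ for all $f\in\ee$, then
\begin{align*}
\|P^\theta Tf\|\Le K_0^{1-\theta}K_1^\theta\|f\|_c,\quad f\in\ee.
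\end{align*}
The same is true with $\|f\|_s$ replaced by $\||C|^sf\|$ for $s=a,b,c$.
\end{lem}

\begin{proof}
We may assume that $0<\theta<1$. Take $f\in\ob{E([0,p])}$ and a vector $g$ in the spectral subspace of $P$ corresponding to $[1/p,p]$. Since $T$ is bounded on $\ob{E([0,p])}$, the function
\begin{align*}
\varphi(z)=\is{TR^{(\theta-z)(b-a)}f}{P^{\bar z}g}
\end{align*}
is entire and bounded on the strip $0\Le\operatorname{Re}z\Le1$. For $i=0,1$, we have $|\varphi(z)|\Le K_i\|f\|_c\|g\|$ on the line $\operatorname{Re}z=i$. By the three lines theorem,
\begin{align*}
|\is{P^\theta Tf}{g}|=|\varphi(\theta)|\Le K_0^{1-\theta}K_1^\theta\|f\|_c\|g\|.
\end{align*}
As $p\to\infty$, the admissible vectors $g$ fill a dense subset of $\overline{\ob{P}}$, which contains $P^\theta Tf$. This proves the first assertion. The second follows by letting $\varepsilon\to0$.
\end{proof}

The next lemma allows us to pass between estimates on $\ee$ and inclusions of domains.

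\begin{lem}\label{cg}
Let $r\in\nbb$ and $s,t\Ge0$. Suppose $\hh_s\subseteq\dz{C^r}$. Then
\begin{enumerate}
\item[(i)] $C^j\colon\hh_s\to\hh$ is bounded for $j=1,\ldots,r$,
\item[(ii)] if $C^r\hh_s\subseteq\hh_t$, then $C^r\colon\hh_s\to\hh_t$ is bounded,
\item[(iii)] if $C^r\ee\subseteq\hh_t$ and there is $K$ such that $\||C|^tC^rf\|\Le K\|f\|_s$ for all $f\in\ee$, then $C^r\hh_s\subseteq\hh_t$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C^{j-1}\colon\hh_s\to\hh$ is bounded and $j\Le r$, then $C^j\colon\hh_s\to\hh$ has a closed graph because $C$ is closed. Induction and the closed graph theorem give (i), and another application of that theorem gives (ii). To prove (iii), take $f\in\hh_s$ and vectors $f_p\in\ee$ converging to $f$ in $\hh_s$. Then $C^rf_p\to C^rf$ by (i), and $\{|C|^tC^rf_p\}_p$ is a Cauchy sequence. Since $|C|^t$ is closed, $C^rf\in\hh_t$.
\end{proof}

We also need the extremal argument from the proof of \cite[Theorem 1.2]{P2}. The term $\frac nm x_\ell$ below does not occur there; it will account for the unbounded part of the spectrum.

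\begin{lem}\label{extremal}
Let $x_1,\ldots,x_n$ be nonnegative numbers such that
\begin{align}
m x_j&\Le (m-1)x_{j-1}+x_{j+m-1}, && 2\Le j\Le d,\label{rec1}\\
x_{d+\ell}&\Le\max\Big\{x_d+x_\ell,\ \frac nm x_\ell\Big\}, && 1\Le\ell\Le m.\label{rec2}
\end{align}
Then $x_r\Le rx_1$ for $r=1,\ldots,n$.
\end{lem}

\begin{proof}
Let $\theta=\max_r x_r/r$, and let $j$ be the least index with $x_j=\theta j$. If $2\Le j\Le d$, then $x_{j-1}<\theta(j-1)$, and \eqref{rec1} gives $x_j<\theta j$. If $j=d+\ell$ with $1\Le\ell\Le m$, then $x_d<\theta d$ and $x_\ell<\theta\ell$. Since $\frac nm\ell\Le d+\ell$, \eqref{rec2} again gives $x_j<\theta j$. Hence $j=1$.
\end{proof}

\section{Quasinormality from two exponents}
The following two conditions will be used repeatedly:
\begin{enumerate}
\item[(A)] $\dz{C^m}\subseteq\hh_m$ and $\||C|^mf\|\Le\|C^mf\|$ for all $f\in\dz{C^m}$,
\item[(B)] $\ee\subseteq\dz{C^n}$ and $\|C^nf\|\Le\||C|^nf\|$ for all $f\in\ee$.
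\end{enumerate}
It is essential that the inequality in (A) holds on all of $\dz{C^m}$, because $\ee$ is not known to be invariant for $C$. We first show that \eqref{W} is enough for this.

\begin{lem}\label{WtoA}
Let $k\in\nbb$. If $C^k$ is densely defined and \eqref{W} holds, then $\hh_{2k}\subseteq\dz{C^k}\subseteq\hh_k$ and
\begin{align*}
\||C|^kg\|\Le\|C^kg\|,\quad g\in\dz{C^k},
\end{align*}
with equality for $g\in\hh_{2k}$. In particular, \eqref{W} for $k=m,n$ implies {\em (A)} and {\em (B)}.
\end{lem}

\begin{proof}
By \eqref{W}, we have $\hh_{2k}\subseteq\dz{C^k}$ and
\begin{align}\label{sesq}
\is{C^kg}{C^kf}=\is{g}{|C|^{2k}f},\quad f\in\hh_{2k},\ g\in\dz{C^k}.
\end{align}
Taking $g=f$ gives $\|C^kf\|=\||C|^kf\|$ for $f\in\hh_{2k}$. Now let $g\in\dz{C^k}$ and $f=E([0,p])g$. Then \eqref{sesq} yields $\||C|^kf\|^2\Le\|C^kg\|\,\||C|^kf\|$. Hence $\||C|^kE([0,p])g\|\Le\|C^kg\|$, and it remains to let $p\to\infty$.
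\end{proof}

\begin{lem}\label{basic}
Assume {\em (A)} and {\em (B)}. Then
\begin{enumerate}
\item[(i)] $C^d\ee\subseteq\hh_m$ and $\||C|^mC^df\|\Le\||C|^nf\|$ for all $f\in\ee$,
\item[(ii)] if $2\Le j\Le d+1$, and $\|C^{j-1}f\|\Le K_0\|f\|_a$ and $\|C^{j+m-1}f\|\Le K_1\|f\|_b$ for all $f\in\ee$, then
\begin{align*}
\|C^jf\|\Le K_0^{(m-1)/m}K_1^{1/m}\|f\|_{((m-1)a+b)/m},\quad f\in\ee.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
If $f\in\ee$ and $0\Le i\Le d$, then $C^if\in\dz{C^m}$, and so $\||C|^mC^if\|\Le\|C^{m+i}f\|$ by (A). The case $i=d$ gives (i). The case $i=j-1$ and Lemma \ref{heinz} with $T=C^{j-1}$, $P=|C|^m$ and $\theta=1/m$ give (ii).
\end{proof}

The next lemma is an unbounded counterpart of \cite[Proposition 3.2]{P2}. The first paragraph of its proof follows the one given there.

\begin{lem}\label{consec}
Let $k\Ge2$ be an integer. Suppose that $\ee\subseteq\dz{C^k}$, $C\ee\subseteq\hh_k$ and
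\begin{align*}
\||C|^kf\|\Le\|C^kf\|,\qquad \||C|^kCf\|\Le\||C|^{k+1}f\|,\qquad f\in\ee.
\end{align*}
Then $C$ is quasinormal. In particular, $C$ is quasinormal if {\em (A)} holds and {\em (B)} holds with $m+1$ in place of $n$.
\end{lem}

\begin{proof}
Since $\|Cf\|=\||C|f\|$, Lemma \ref{heinz} with $T=C$ and $P=|C|^k$ gives
\begin{align}\label{onestep}
\||C|^sCf\|\Le\||C|^{s+1}f\|,\quad 0\Le s\Le k,\ f\in\ee.
\end{align}
By Lemma \ref{cg}, $C$ maps $\hh_{s+1}$ boundedly into $\hh_s$, and so \eqref{onestep} holds for all $f\in\hh_{s+1}$. Iterating, we get $\|C^{k-1}h\|\Le\||C|^{k-1}h\|$ for $h\in\hh_{k-1}$. Therefore
\begin{align*}
\||C|^kf\|\Le\|C^{k-1}Cf\|\Le\||C|^{k-1}Cf\|,\quad f\in\ee,
\end{align*}
which means that \eqref{onestep} is an equality for $s=k-1$.

Let $C=U|C|$ be the polar decomposition, and fix $g\in\ob{E([1/p,p])}$. Put
\begin{align*}
F(z)=|C|^zC|C|^{-z-1}g,\quad 0<\operatorname{Re}z<k,
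\end{align*}
where $|C|^z$ vanishes on $\jd{C}$. The function $F$ is holomorphic, because $C$ maps $\ob{E([1/p,p])}$ boundedly into $\hh_k$. By \eqref{onestep}, $\|F(z)\|\Le\|g\|$, with equality at the interior point $z=k-1$. The maximum modulus principle shows that $\is{F(z)}{F(k-1)}=\|g\|^2$ for all $z$, and hence $F$ is constant. As $z\to0$ along the positive reals, $F(z)\to E((0,\infty))Ug$. This limit has norm $\|g\|=\|Ug\|$, so it equals $Ug$. Thus $F(1)=Ug$. Replacing $g$ by $|C|g$, we obtain $|C|Ug=U|C|g$.

The last equality is trivial for $g\in\jd{C}$. The vectors for which it has been established span a core for the closed operator $|C|$. Consequently, $U|C|\subseteq|C|U$.

The ``in particular'' part follows from Lemma \ref{basic}(i) with $d=1$.
\end{proof}

We now show that a mild condition on domains can take over the role of boundedness.

\begin{pro}\label{stage2}
Assume {\em (A)} and {\em (B)}. If $\hh_N\subseteq\dz{C^n}$ for some $N\Ge0$ and $\hh_m\subseteq\dz{C^{m-1}}$, then $C$ is quasinormal.
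\end{pro}

\begin{proof}
We may assume that $N\Ge n+1$. Fix $\varepsilon\in(0,1]$. By Lemma \ref{cg}(i), there exists $K\Ge1$ such that $KR\Ge I$ and, for all $f\in\ee$,
\begin{align*}
\|C^rf\|\Le K\|f\|_N\quad(1\Le r\Le n),\qquad \|C^\ell f\|\Le K\|f\|_m\quad(1\Le\ell<m).
\end{align*}
For $1\Le r\Le n$, let $x_r$ be the least $x\Ge0$ such that
\begin{align}\label{defx}
\|C^rf\|\Le K^x\|f\|_{r+x},\quad f\in\ee.
\end{align}
This number exists, because $x=N-r$ is admissible and the right-hand side is continuous in $x$. Clearly $x_1=0$, and $x_n=0$ by (B). The choice of $K$ ensures that
\begin{align}\label{room}
\ell+x_\ell\Le m,\quad 1\Le\ell<m.
\end{align}
Lemma \ref{basic}(ii) shows that the numbers $x_r$ satisfy \eqref{rec1}.

To verify \eqref{rec2}, take $f\in\ee$ and put $h=(KR)^{x_d}R^df$. Then $\|C^df\|\Le\|h\|$. By Lemma \ref{basic}(i) and $KR\Ge I$, we also have
\begin{align*}
\||C|^mC^df\|\Le\||C|^nf\|\Le\||C|^mh\|.
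\end{align*}
Since $\|u\|_m^2=\varepsilon\|u\|^2+\||C|^mu\|^2$ for $u\in\hh_m$, it follows that $\|C^df\|_m\Le\|h\|_m$. Applying Lemma \ref{heinz} with $T=C^d$ and $P=R^m$, we get
\begin{align}\label{dstep}
\|C^df\|_s\Le K^{x_d}\|f\|_{d+s+x_d},\quad 0\Le s\Le m,\ f\in\ee.
\end{align}
Let $1\Le\ell<m$. By \eqref{room} and Lemma \ref{cg}(i), inequality \eqref{defx} with $r=\ell$ and $x=x_\ell$ extends by continuity from $\ee$ to $\hh_m$. We may thus apply it to $C^df$. Using \eqref{dstep} with $s=\ell+x_\ell$, we obtain
\begin{align*}
\|C^{d+\ell}f\|\Le K^{x_\ell}\|C^df\|_{\ell+x_\ell}\Le K^{x_d+x_\ell}\|f\|_{d+\ell+x_d+x_\ell},\quad f\in\ee.
\end{align*}
Hence $x_{d+\ell}\Le x_d+x_\ell$. As $x_n=0$, this proves \eqref{rec2}.

By Lemma \ref{extremal}, all $x_r$ vanish. In particular, $\|C^{m+1}f\|\Le\|f\|_{m+1}$ for $f\in\ee$. This estimate does not involve $K$, so we may let $\varepsilon\to0$ and apply Lemma \ref{consec}.
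\end{proof}

It remains to establish the inclusion $\hh_m\subseteq\dz{C^{m-1}}$. For this we apply Lemma \ref{extremal} once more, now to rates of growth at infinity.

\begin{pro}\label{stage1}
Assume {\em (A)} and {\em (B)}. If there exists $\sigma\Ge1$ such that
\begin{align}\label{sigma}
\hh_{\sigma n}\subseteq\dz{C^n}\quad\text{and}\quad C^d\hh_{\sigma n}\subseteq\hh_{\sigma m},
\end{align}
then $C$ is quasinormal.
\end{pro}

\begin{proof}
We take $\varepsilon=1$ and denote by $K$ constants which do not depend on $f\in\ee$. Set
\begin{align*}
q_r=\inf\{q\Ge r\colon\hh_q\subseteq\dz{C^r}\},\quad 1\Le r\Le n.
\end{align*}
Then $1=q_1\Le q_2\Le\ldots\Le q_n\Le\sigma n$. We claim that these numbers satisfy \eqref{rec1} and \eqref{rec2}.

Let $2\Le j\Le d$ and $\delta>0$. Put $a=q_{j-1}+\delta$, $b=q_{j+m-1}+\delta$ and $c=((m-1)a+b)/m$. By Lemmas \ref{cg}(i) and \ref{basic}(ii),
\begin{align*}
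\||C|C^{j-1}f\|=\|C^jf\|\Le K\|f\|_c,\quad f\in\ee.
\end{align*}
Since $c\Ge a$, we have $\hh_c\subseteq\dz{C^{j-1}}$, and Lemma \ref{cg}(iii) yields $\hh_c\subseteq\dz{C^j}$. As $c\Ge j$, we get $q_j\Le c$. Letting $\delta\to0$ gives \eqref{rec1}.

Let $1\Le\ell\Le m$. If $q_\ell\Ge\sigma m$, then $q_{d+\ell}\Le\sigma n\Le\frac nm q_\ell$, as required. Otherwise, take $t\in(q_\ell,\sigma m)$ and $a>q_d$. By Lemmas \ref{cg} and \ref{basic}(i), and by \eqref{sigma}, for all $f\in\ee$ we have
\begin{align*}
\|C^df\|\Le K\|f\|_a,\qquad \||C|^mC^df\|\Le\|f\|_n,\qquad \||C|^{\sigma m}C^df\|\Le K\|f\|_{\sigma n}.
\end{align*}
Suppose $t\Le m$. Since $n\Le a+m$, interpolating between the first two estimates by Lemma \ref{heinz} gives $\||C|^tC^df\|\Le K\|f\|_{a+t}$. Suppose $t>m$. Then Lemma \ref{heinz} with $T=|C|^mC^d$ and $P=|C|^{(\sigma-1)m}$, applied to the last two estimates, gives $\||C|^tC^df\|\Le K\|f\|_{nt/m}$. In either case,
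\begin{align*}
\||C|^tC^df\|\Le K\|f\|_c,\quad f\in\ee,\qquad\text{where } c=\max\{a+t,\,nt/m\}.
\end{align*}
Since $\hh_c\subseteq\dz{C^d}$, Lemma \ref{cg}(iii) implies that $C^d\hh_c\subseteq\hh_t\subseteq\dz{C^\ell}$. As $c\Ge d+\ell$, we get $q_{d+\ell}\Le c$. Letting $t\to q_\ell$ and $a\to q_d$ gives \eqref{rec2}.

By Lemma \ref{extremal}, $q_{m-1}=m-1<m$. Hence $\hh_m\subseteq\dz{C^{m-1}}$, and Proposition \ref{stage2} applies.
\end{proof}

We can now prove our main result. The equivalence (i)$\Leftrightarrow$(ii) for $(m,n)=(2,3)$ is contained in \cite[Theorem 3.6]{JJS}. For bounded $C$ the theorem is due to Pietrzycki \cite{P2}.

\begin{thm}\label{main}
Let $2\Le m<n$ be integers and $C$ be a closed densely defined operator in $\hh$. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $C$ is quasinormal,
\item[(ii)] $C^{*k}C^k=(C^*C)^k$ for $k\in\{m,n\}$,
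\item[(iii)] $\dz{C^m}\subseteq\dz{|C|^m}$, $\dz{|C|^n}\subseteq\dz{C^n}$ and
\begin{align*}
\||C|^mf\|&\Le\|C^mf\|,\quad f\in\dz{C^m},\\
\|C^nf\|&\Le\||C|^nf\|,\quad f\in\dz{|C|^n},
\end{align*}
\item[(iv)] $C^n$ is densely defined, $(C^k)^*C^k=(C^*C)^k$ for $k\in\{m,n\}$, and at least one of the operators $C^m$ and $C^n$ is closed.
\end{enumerate}
\end{thm}

\begin{proof}
Note first that if $C^k$ is closed and densely defined and \eqref{W} holds, then $|C^k|=|C|^k$, and so $\dz{C^k}=\hh_k$. Together with (F2), this shows that (i) implies (ii), (iii) and (iv).

(ii)$\Rightarrow$(i) By (F1) and Lemma \ref{WtoA}, conditions (A) and (B) hold. Let $f\in\hh_{2n}=\dz{C^{*n}C^n}$. Then $f\in\dz{C^n}$ and
\begin{align*}
C^m(C^df)=C^nf\in\dz{C^{*n}}\subseteq\dz{C^{*m}}.
\end{align*}
Hence $C^df\in\dz{C^{*m}C^m}=\hh_{2m}$. Apply Proposition \ref{stage1} with $\sigma=2$.

(iii)$\Rightarrow$(i) Conditions (A) and (B) hold, and $C^d\hh_n\subseteq\dz{C^m}\subseteq\hh_m$. Apply Proposition \ref{stage1} with $\sigma=1$.

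(iv)$\Rightarrow$(i) By Lemma \ref{WtoA}, (A) and (B) hold and $\hh_{2n}\subseteq\dz{C^n}$. If $C^n$ is closed, then $|C^n|=|C|^n$, and so (iii) holds. If $C^m$ is closed, then $\hh_m=\dz{C^m}$, and Proposition \ref{stage2} applies.
\end{proof}

For each $k\Ge2$, there is a bounded non-quasinormal operator satisfying \eqref{S} (cf.\ \cite[Example 5.5]{JJS}). This leads to the solution of the reduced Embry problem.

\begin{cor}\label{sets}
Let $S\subseteq\nbb$. The equalities $C^{*k}C^k=(C^*C)^k$, $k\in S$, characterize quasinormality in the class of closed densely defined operators if and only if $S\setminus\{1\}$ has at least two elements.
\end{cor}

\section{More on $(C^k)^*C^k=(C^*C)^k$}\label{weak}
For many pairs $(m,n)$, the closedness assumption in Theorem \ref{main}(iv) is superfluous. The case $(m,n)=(2,3)$ of the next theorem solves \cite[Problem 3.9]{JJS}.

\begin{thm}\label{thW}
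Let $2\Le m<n$ be integers such that $m\Le3$ or $n\in\{m+1,2m-1,2m\}$. Let $C$ be a closed operator such that $C^n$ is densely defined and $(C^k)^*C^k=(C^*C)^k$ for $k\in\{m,n\}$. Then $C$ is quasinormal.
\end{thm}

\begin{proof}
By Lemma \ref{WtoA}, conditions (A) and (B) hold, $\hh_{2n}\subseteq\dz{C^n}$ and
\begin{align}\label{eqm}
\|C^mf\|=\||C|^mf\|,\quad f\in\ee.
\end{align}
If $m=2$, then $\hh_m\subseteq\dz{C}$, and we apply Proposition \ref{stage2}. If $n=m+1$, we apply Lemma \ref{consec}. Three cases remain.

{\sc Case 1:} $n=2m$. By \eqref{eqm}, Lemma \ref{basic}(i) and Lemma \ref{heinz} with $T=C^m$, $P=|C|^m$ and $\theta=1/m$, we have $\|C^{m+1}f\|\Le\||C|^{m+1}f\|$ for $f\in\ee$. Apply Lemma \ref{consec}.

{\sc Case 2:} $n=2m-1$ and $m\Ge3$. By \eqref{eqm}, Lemma \ref{basic}(i) and Lemma \ref{heinz} with $T=|C|C^{m-1}$, $P=|C|^{m-1}$ and $\theta=1/(m-1)$, we have
\begin{align*}
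\||C|^2C^{m-1}f\|\Le\||C|^{m+1}f\|,\quad f\in\ee.
\end{align*}
Hence, by \eqref{sesq}, for $g\in\dz{C^m}$ and $f\in\ee$,
\begin{align*}
|\is{g}{|C|^{2m}f}|=|\is{C^{m-1}g}{|C|^2C^{m-1}f}|\Le\|C^{m-1}g\|\,\||C|^{m+1}f\|.
\end{align*}
Substituting $f=|C|^{-2}E([1/p,p])g$ and letting $p\to\infty$, we get
\begin{align*}
\||C|^{m-1}g\|\Le\|C^{m-1}g\|,\quad g\in\dz{C^m}.
\end{align*}
Use this for $g\in\ee$ and for $g\in C\ee$. In view of \eqref{eqm}, the assumptions of Lemma \ref{consec} are satisfied with $k=m-1$.

{\sc Case 3:} $m=3$ and $n\Ge7$. Take $\varepsilon=1$. For $1\Le r\Le n$, let $a_r$ be the infimum of all $a\Ge0$ for which $C^r\colon(\ee,\|\cdot\|_a)\to\hh$ is bounded. Then $a_1\Le1$, $a_3\Le3$ and $a_n\Le n$, while $a_r\Le2n$ for all $r$ by Lemma \ref{cg}(i). By Lemma \ref{basic}(ii),
\begin{align}\label{three}
3a_j\Le2a_{j-1}+a_{j+2},\quad 2\Le j\Le n-2.
\end{align}
Put $\lambda=(2n-3)/(n-4)$ and $y_j=a_j-3-\lambda(j-3)$ for $3\Le j\Le n$. Then $1<\lambda<4$, the numbers $y_3$, $y_{n-1}$ and $y_n$ are nonpositive, and $3y_j\Le2y_{j-1}+y_{j+2}$ for $4\Le j\Le n-2$. If $\max_jy_j$ were positive, the last inequality would fail at the least index where the maximum is attained. Therefore $a_4\Le3+\lambda<7$, and \eqref{three} with $j=2$ gives $a_2<3$. By Lemma \ref{cg}(iii), $\hh_3\subseteq\dz{C^2}$. Apply Proposition \ref{stage2}.
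\end{proof}

\begin{rem}
Suppose $C^2$ is densely defined and \eqref{W} holds for $k=2$ only. By Lemma \ref{WtoA},
\begin{align*}
\|Cf\|^2=\is{|C|^2f}{f}\Le\|C^2f\|\,\|f\|,\quad f\in\dz{C^2},
\end{align*}
that is, $C$ is paranormal. Thus the two equivalent properties in \cite[Theorem 4.1(iv)]{JJS} always hold under the assumptions of that theorem.
\end{rem}

Theorem \ref{example} below shows that Theorem \ref{thW} does not extend to all pairs. We leave the following question open.

\begin{opq}\label{open}
For which of the remaining pairs $(m,n)$ does \eqref{W} for $k\in\{m,n\}$ imply quasinormality?
\end{opq}

\section{An example}
The following result shows that the closedness assumption cannot be removed from Theorem \ref{main}(iv). By Lemma \ref{WtoA}, it also shows that $\dz{|C|^n}$ cannot be replaced by $\dz{|C|^{2n}}$ in Theorem \ref{main}(iii).

\begin{thm}\label{example}
There exists a closed non-quasinormal operator $C$ in a separable Hilbert space such that $C^6$ is densely defined and
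\begin{align*}
(C^k)^*C^k=(C^*C)^k,\quad k\in\{4,6\}.
\end{align*}
Moreover, the powers of $|C|$ have a common core $\ff$ which is invariant for $C$ and $C^*$, and on which $C^{*k}C^k$ and $(C^*C)^k$ agree for $k\in\{4,6\}$.
\end{thm}

The operator will be a weighted shift on a tree with matrix weights. The equality for $k=4$ is enforced at each vertex by attaching vectors $g$ for which $\|C^3g\|$ is much larger than $\|C^4g\|$, and not much smaller than $\|C^5g\|$. Such vectors arise from a telescoping cancellation in a copy of the same construction at a larger scale. A fixed point argument closes this recursion.

\begin{proof}[Proof of Theorem \ref{example}]
Put $\nu_0=2^{32}$. For real $\nu\Ge\nu_0$, let $Q_\nu$ be the set of all $(\gamma_0,\ldots,\gamma_5)\in[0,\infty)^6$ such that
\begin{align}\label{box}
\gamma_0,\gamma_1,\gamma_2\Le\nu^{-16},\qquad\gamma_3=1,\qquad\gamma_4\Le\nu^{-4},\qquad\gamma_5\Le\tfrac18\nu^2.
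\end{align}
The product $Q=\prod_{\nu\Ge\nu_0}Q_\nu$ is compact and convex. We regard its elements $\gamma$ as six-tuples of functions $\gamma_j(\cdot)$ on $[\nu_0,\infty)$. In Steps 1 and 2, we fix $\gamma\in Q$ and $\nu\Ge\nu_0$, and we write $t=\nu^{3/2}$.

\smallskip
{\sc Step 1.} {\em Three spaces.} Let $\kk_0$, $\kk_1$ and $\kk_2$ be Hilbert spaces with orthogonal bases $\{u_i\}_{i=1}^{16}$, $\{v_i\}_{i=1}^{16}$ and $\{w\}$, respectively. Prescribe the norms of these vectors, and define operators $A_p$ on $\kk_p$ and $W_p\colon\kk_p\to\kk_{p+1}$, by
\begin{align*}
\|u_i\|^2&=t^{-4i}, & A_0u_i&=t^{i+3}u_i, & W_0u_i&=\tfrac18(v_i-v_{i+1}),\\
\|v_i\|^2&=t^{3-3i}, & A_1v_i&=t^{3i+1}v_i, & W_1v_i&=\tfrac18w,\\
\|w\|^2&=t^4, & A_2w&=t^{11}w,
\end{align*}
where $v_{17}=0$. Then $A_p\Ge t^4I$, $\|A_0\|=t^{19}$, $\|A_1\|=t^{49}$ and, for $1\Le i\Le16$,
\begin{align}\label{diag}
\is{A_0^ku_i}{u_i}=t^{(k-4)i+3k},\qquad\is{A_1^kv_i}{v_i}=t^{3(k-1)i+k+3}.
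\end{align}
We claim that
\begin{align}\label{West}
\begin{gathered}
W_0^*W_0\Le\tfrac14A_0,\qquad W_0^*A_1W_0\Le t^{-8}A_0^4,\qquad W_0^*A_1^4W_0\Le A_0^{12},\\
W_1^*W_1\Le\tfrac14A_1,\qquad t^{44}W_0^*W_1^*W_1W_0\Le\tfrac14A_0^6.
\end{gathered}
\end{align}
Indeed, if $f=\sum_ic_iu_i$, then
\begin{align*}
\is{A_1^kW_0f}{W_0f}\Le\tfrac1{32}\sum_i|c_i|^2\big(\is{A_1^kv_i}{v_i}+\is{A_1^kv_{i+1}}{v_{i+1}}\big).
\end{align*}
The cases $k=0,1,4$ and \eqref{diag} give the first line of \eqref{West}; for $k=4$ we use $9i+16\Le8i+36$. The fourth inequality follows from the Cauchy--Schwarz inequality and $\is{A_1v_i}{v_i}=\|w\|^2$. The last one holds because $W_1W_0f=\frac1{64}c_{16}w$, $t^{44}\|w\|^2=t^{48}$ and $\is{A_0^6u_{16}}{u_{16}}=t^{50}$.

\smallskip
{\sc Step 2.} {\em Enforcing the equalities.} Put $\eta_2=t^{-132}$, $\eta_1=t^{-48}$ and $\eta_0=1$, so that $A_p^{-12}\Le\eta_pI\Le I$. Let $\kappa_p=4\|A_p\|^6/\eta_p$. The spectrum of $A_p$ is a finite subset of $[\nu_0,\infty)$, so we may define
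\begin{align*}
G_{p,j}=\gamma_j(A_p)(A_p^4-\eta_pI),\quad 0\Le j\Le5.
\end{align*}
For $p=2,1,0$, in this order, we will choose positive operators $X_p$, $Y_p$ and $Z_p$ on $\kk_p$. They determine positive operators $B_{p,0}=I,B_{p,1},\ldots,B_{p,6}$ by
\begin{align}\label{defB}
\begin{aligned}
B_{p,j+1}&=P_{p,j}+M_{p,j},\\
P_{p,j}&=W_p^*B_{p+1,j}W_p\quad(p=0,1),\qquad P_{2,j}=0,\\
M_{p,j}&=G_{p,j}+0^jX_p+Y_p+\kappa_p^jZ_p,
\end{aligned}
\end{align}
where $0\Le j\Le5$ and $0^0=1$. The choice will be made so that
\begin{align}\label{goal}
B_{p,k}=A_p^k\quad(k=1,4,6),\qquad M_{p,1},M_{p,2}\Le3\eta_pI,\qquad M_{p,4}\Le3I.
\end{align}

We drop the index $p$ for a moment and show that such a choice is possible whenever
\begin{align}\label{need}
P_0\Le\tfrac14A,\qquad P_3\Le\tfrac12\eta I,\qquad P_5\Le\tfrac12A^6.
\end{align}
By \eqref{box}, we have $G_0,G_1,G_2\Le\eta I$, $G_3=A^4-\eta I$, $G_4\Le I$ and $G_5\Le\frac18A^6$. Set
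\begin{align}\label{XYZ}
\begin{aligned}
Z&=(\kappa^5-\kappa^3)^{-1}(A^6-P_5-G_5-\eta I+P_3),\\
Y&=\eta I-P_3-\kappa^3Z,\\
X&=A-P_0-G_0-Y-Z.
\end{aligned}
\end{align}
Then $0\Le Z\Le2\kappa^{-5}A^6$, and so $\kappa^4Z\Le\frac12\eta I$. Consequently, $0\Le Y\Le\eta I$ and $X\Ge\frac34A-3I\Ge0$. Substituting \eqref{XYZ} into \eqref{defB} gives \eqref{goal}.

Next we verify \eqref{need}, using \eqref{West}. For $p=2$ there is nothing to check, and we obtain
\begin{align}\label{lev2}
B_{2,2},\,B_{2,3}\Le3t^{-132}I,\qquad B_{2,5}\Le3I.
\end{align}
For $p=1$, it follows that $P_{1,0}\Le\frac14A_1$, $P_{1,2},P_{1,3}\Le t^{-83}I$ and $P_{1,5}\Le\frac34A_1$. Thus \eqref{need} holds, and we obtain
\begin{align*}
B_{1,2}\Le t^{11}A_1,\qquad B_{1,3}\Le4t^{-48}I,\qquad B_{1,5}\Le t^{44}W_1^*W_1+3I.
\end{align*}
For $p=0$, it follows that $P_{0,0}\Le\frac14A_0$, $P_{0,3}\Le t^{-29}I$ and $P_{0,5}\Le\frac14A_0^6+\frac34A_0$. Thus \eqref{need} holds again, and we obtain
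\begin{align*}
B_{0,2}\Le t^{-8}A_0^4+3I,\qquad B_{0,3}\Le t^3A_0^4+3I,\qquad B_{0,5}\Le A_0^{12}+3I.
\end{align*}
Since $A_p\Ge t^4I$, these estimates imply that
\begin{align}\label{poly}
B_{p,2},\,B_{p,3}\Le A_p^8,\qquad B_{p,5}\Le2A_p^{12},\qquad p=0,1,2.
\end{align}

\smallskip
{\sc Step 3.} {\em The fixed point.} Let $g=u_1+\ldots+u_{16}$ and $\beta_j=\is{B_{0,j}g}{g}$. We have $\|g\|\Le1$, $W_0g=\frac18v_1$ and $W_1W_0g=\frac1{64}w$. By \eqref{diag}, \eqref{defB} and \eqref{goal},
\begin{align*}
&\beta_0\Le1,\qquad\beta_1\Le16,\qquad\beta_2\Le\tfrac1{64}\is{A_1v_1}{v_1}+3\Le t^4,\\
&\beta_3\Ge\is{A_2W_1W_0g}{W_1W_0g}=2^{-12}t^{15},\\
&\beta_4=16t^{12},\qquad\beta_5\Le\tfrac1{64}\is{A_1^4v_1}{v_1}+3\Le t^{16}.
\end{align*}
Put $\gamma_j'(\nu)=\beta_j/\beta_3$ for $0\Le j\Le5$. Then $\gamma_3'(\nu)=1$ and
\begin{align*}
\gamma_j'(\nu)\Le2^{12}t^{-11}\quad(j=0,1,2),\qquad\gamma_4'(\nu)\Le2^{16}t^{-3},\qquad\gamma_5'(\nu)\Le2^{12}t.
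\end{align*}
Since $t=\nu^{3/2}$ and $\nu^{1/2}\Ge2^{16}$, we see that $\gamma'(\nu)\in Q_\nu$. By \eqref{defB} and \eqref{XYZ}, $\gamma'(\nu)$ is a continuous function of finitely many coordinates of $\gamma$. Hence $\gamma\mapsto\gamma'$ is a continuous self-map of $Q$, and by the Schauder--Tychonoff theorem it has a fixed point.

From now on, $\gamma$ is such a fixed point. For each $\nu\Ge\nu_0$, the vector $g_\nu=\beta_3^{-1/2}g$ and the operators $B_{0,j}$ constructed for $\nu$ satisfy
\begin{align}\label{fixed}
\is{B_{0,j}g_\nu}{g_\nu}=\gamma_j(\nu),\quad 0\Le j\Le5.
\end{align}

\smallskip
{\sc Step 4.} {\em The operator.} We build a rooted tree. Each vertex $\omega$ carries a finite dimensional Hilbert space $\kk_\omega$ and operators $B_{\omega,0},\ldots,B_{\omega,6}$ on it. For each child $\omega'$ of $\omega$, there is a linear map $V_{\omega'}\colon\kk_\omega\to\kk_{\omega'}$. The vertices are of two kinds.

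A {\em flat} vertex with parameter $s\Ge0$ has $B_{\omega,j}=s^jI$. It has a single child, which is flat with the same space and parameter, and the corresponding map is $s^{1/2}I$.

A vertex of {\em type} $(\nu,p)$ carries the space $\kk_p$ and the operators $B_{p,j}$ constructed for $\nu$. Its children are:
\begin{enumerate}
\item[(a)] if $p<2$, a vertex of type $(\nu,p+1)$, with the map $W_p$;
\item[(b)] for each eigenvalue $\mu$ of $A_p$, a vertex of type $(\mu,0)$, with the map $f\mapsto(\mu^4-\eta_p)^{1/2}\is{f}{e_\mu}g_\mu$, where $e_\mu$ is a unit eigenvector of $A_p$ for the simple eigenvalue $\mu$;
\item[(c)] three flat vertices carrying copies of $\kk_p$, with parameters $0$, $1$ and $\kappa_p$, and with the maps $X_p^{1/2}$, $Y_p^{1/2}$ and $Z_p^{1/2}$, respectively.
\end{enumerate}
The root is of type $(\nu_0,0)$. By \eqref{defB} and \eqref{fixed}, at every vertex $\omega$ we have $B_{\omega,0}=I$ and
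\begin{align}\label{tree}
B_{\omega,j+1}=\sum_{\omega'\text{ a child of }\omega}V_{\omega'}^*B_{\omega',j}V_{\omega'},\quad 0\Le j\Le5.
\end{align}
By \eqref{goal} and \eqref{poly}, we also have
\begin{align}\label{final}
B_{\omega,k}=B_{\omega,1}^k,\qquad B_{\omega,j}\Le2(I+B_{\omega,1}^{2k}),\qquad 0\Le j\Le k,\ k\in\{4,6\}.
\end{align}

Let $\hh=\bigoplus_\omega\kk_\omega$. Define $C$ on its maximal domain by $(Cf)_{\omega'}=V_{\omega'}f_\omega$, where $\omega$ is the parent of $\omega'$, and $(Cf)_{\omega'}=0$ if $\omega'$ is the root. Then $C$ is closed. The dense space $\ff$ of finitely supported vectors is invariant for $C$ and $C^*$, because every vertex has finitely many children.

Let $1\Le k\Le6$. It follows from \eqref{tree} by induction that $f\in\dz{C^k}$ if and only if $\sum_\omega\is{B_{\omega,j}f_\omega}{f_\omega}<\infty$ for all $j\Le k$, and that
\begin{align}\label{forms}
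\is{C^kf}{C^kh}=\sum_\omega\is{B_{\omega,k}f_\omega}{h_\omega},\quad f,h\in\dz{C^k}.
\end{align}
The case $k=1$ shows that $C^*C=\bigoplus_\omega B_{\omega,1}$. In particular, $\ff$ is a core for every power of $|C|$.

Now let $k\in\{4,6\}$. By \eqref{final}, $\dz{(C^*C)^k}\subseteq\dz{C^k}$, and then \eqref{forms} yields $(C^*C)^k\subseteq(C^k)^*C^k$. The left-hand side is selfadjoint and the right-hand side is symmetric, so they are equal. On $\ff$, both agree with $C^{*k}C^k$.

Finally, let $f$ be a unit vector supported at a vertex of type $(\nu,2)$. By \eqref{lev2}, we have $\|C^2f\|^2\Le3<t^{22}=\|C^*Cf\|^2$. In view of (F2), $C$ is not quasinormal.
\end{proof}

\end{document}
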